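\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The best Lipschitz constant]{The best Lipschitz constant for solutions of the hyperbolic Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperbolic Poisson equation, Lipschitz continuity, sharp gradient estimate, Khavinson problem.}

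\begin{abstract}
Let $n\ge3$, and let $u$ solve $\Delta_hu=\psi$ in the unit ball of $\IR^n$, with $L$-Lipschitz boundary values and $|\psi(x)|\le M(1-|x|^2)$. Chen, Huang, Rasila and Wang proved that $u$ is Lipschitz continuous. We determine the best Lipschitz constant for all $n$, $L$ and $M$, and the best bound for $\|Du(x)\|$ at every point. The constant is $\frac\pi2L+\frac\pi4M$ for $n=3$, and
\[
\frac{2(n-1)}{n}L+\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}M
\]
for $n\ge7$. In dimensions $4$, $5$ and $6$ the extremal radius depends on $M/L$, and we describe this dependence. We also replace the growth assumption on $\psi$ by a local condition which is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $\Bn$ and $\Sn$ be the unit ball and the unit sphere of $\IR^n$, with normalized Lebesgue measures $\nu$ and $\sigma$. Put $\delta(x)=1-|x|^2$. We write $\Lip(f)$ for the least Lipschitz constant of $f$ with respect to the Euclidean distance, and $\|Df\|$ for the operator norm of its derivative. The {\it hyperbolic Laplacian} is
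\[
\Delta_hu(x)=\delta(x)^2\Delta u(x)+2(n-2)\delta(x)\ip{x}{\nabla u(x)}.
\]
By a {\it solution} of the Dirichlet problem
\begin{equation}\label{dir}
\Delta_hu=\psi\ \text{ in }\Bn,\qquad u=\phi\ \text{ on }\Sn,
\end{equation}
we mean a mapping $u\in C^2(\Bn,\IR^d)\cap C(\overline{\Bn},\IR^d)$ satisfying \eqref{dir}. Here $d\ge1$ is arbitrary.

The Euclidean harmonic extension of a Lipschitz function need not be Lipschitz \cite{AKM}. Chen, Huang, Rasila and Wang found that $\Delta_h$ behaves better when $n\ge3$. Below, $P_h$ and $G_h$ are the Poisson and Green integrals recalled in \S\ref{ss-PG}.

\begin{Thm}[{\cite[Theorems 1.1 and 1.2]{CHRW}}]\label{thmA}
Suppose $n\ge3$ and $u$ is a solution of \eqref{dir} with
\begin{equation}\label{hyp}
\Lip(\phi)\le L\quad\text{and}\quad|\psi(x)|\le M(1-|x|^2)\ \text{ in }\Bn.
\end{equation}
Then $u=P_h[\phi]-G_h[\psi]$, and $\Lip(u)$ is bounded by a constant depending only on $n$, $L$ and $M$.
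\end{Thm}

In the constant given by their proof, the coefficient of $L$ exceeds $8^n$. Mateljevi\'c and Mutavd\v zi\'c \cite{MM} shortened the proof and studied other assumptions on $\psi$, related to Riesz potentials. For $\psi=0$, Liu and Xu \cite{LX} extended the theorem to a family of invariant Laplacians, and Chen, Chen, Hamada and Li \cite{CCHL} characterized the moduli of continuity preserved by the corresponding Poisson integrals. Tan and Li \cite{TL} obtained criteria for H\"older and Lipschitz continuity in the half-space. The constants in these results are not sharp.

Sharp gradient estimates are known for other classes of data. For bounded harmonic functions this is the Khavinson problem, solved by Liu \cite{Liu}. Its hyperbolic version is treated in \cite{CKM,KHM}. For the gradient of the Euclidean Green operator, see Kalaj and Vujadinovi\'c \cite{KV}. To our knowledge, the best constant in Theorem \ref{thmA} has not been found before, even for $L=0$ or $M=0$.

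\subsection{Main results}
Our first aim is to find this constant. Let $F$ be the Gauss hypergeometric function and let
\[
c_n=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}.
\]
For $n\ge3$ and $0<r<1$, define
\begin{align}
a_n(r)&=\frac{2(n-1)}{n(1+r^2)}\,F\Big(\frac12,\frac32;\frac n2+1;\frac{4r^2}{(1+r^2)^2}\Big),\label{an}\\
b_n(r)&=\frac{(n-1)c_n}{2r}\int_0^1s^{n-3}\arctan\frac{2rs}{1-r^2}\,ds.\label{bn}
\end{align}
Both functions extend continuously to $[0,1]$, with
\begin{equation}\label{ends}
\begin{aligned}
a_n(0)&=\frac{2(n-1)}n,&\quad a_n(1)&=\frac{\Gamma(\frac n2)\Gamma(\frac n2-1)}{\Gamma(\frac{n-1}2)^2},\\
b_n(0)&=c_n,& b_n(1)&=\frac{\pi(n-1)c_n}{4(n-2)}.
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Suppose $n\ge3$ and $u$ is a solution of \eqref{dir} satisfying \eqref{hyp}. Then
\begin{equation}\label{point}
\|Du(x)\|\le La_n(|x|)+Mb_n(|x|)\quad\text{for all }x\in\Bn,
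\end{equation}
and
\begin{equation}\label{global}
\Lip(u)\le N(n,L,M):=\max_{0\le r\le1}\{La_n(r)+Mb_n(r)\}.
\end{equation}
For all $n$, $d$, $L$, $M$ and $x$, the right-hand sides of \eqref{point} and \eqref{global} are best possible.
\end{thm}

The next theorem locates the maximum. Put $\kappa_4=0$, $\kappa_5=192/35$ and $\kappa_6=525\pi/64$.

\begin{thm}\label{value}
Suppose $L,M\ge0$ are not both zero. The maximum in \eqref{global} is attained at exactly one point $r_*$, and the following hold.
\begin{enumerate}
\item If $n=3$, then $r_*=1$ and $N=\frac\pi2L+\frac\pi4M$.
\item If $n\ge7$, or if $4\le n\le6$ and $M\le\kappa_nL$, then $r_*=0$ and
\[
N=\frac{2(n-1)}nL+c_nM.
\]
\item If $n=4$ and $(4-\pi)M\ge8L$, then $r_*=1$ and $N=\frac4\pi L+\frac12M$.
\item In all other cases, $r_*$ is the only zero of $La_n'+Mb_n'$ in $(0,1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The best constant in $\Lip(P_h[\phi])\le C\Lip(\phi)$ is $\pi/2$ for $n=3$ and $2(n-1)/n$ for $n\ge4$. Moreover, $N(n,L,M)\le2L+\frac\pi4M$ in every dimension $n\ge3$.
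\end{cor}

Our second aim is to decide exactly which data give Lipschitz solutions. Fix a smooth non-increasing function $\chi$ on $[0,1]$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,1]$. Let $\varphi_x$ be the M\"obius involution exchanging $0$ and $x$ (see \S\ref{ss-mob}). For real-valued $\psi\in C(\Bn)$, define the vector field
\[
T\psi(x)=\frac1{\delta(x)}\int_0^{1/2}\frac{\chi(\rho)}{1-\rho^2}\int_{\Sn}\psi(\varphi_x(\rho\xi))\,\xi\,d\sigma(\xi)\,d\rho.
\]
It involves only the values of $\psi$ in a ball of fixed hyperbolic radius about $x$.

\begin{thm}\label{crit}
Suppose $n\ge3$ and $u$ is a real-valued solution of \eqref{dir}. Then $u$ is Lipschitz continuous if and only if $\phi$ is Lipschitz continuous and $T\psi$ is bounded. More precisely, with $C=C(n,\chi)$,
\[
C^{-1}\Lip(u)\le\Lip(\phi)+\sup_{\Bn}|T\psi|\le C\Lip(u).
\]
\end{thm}

\begin{rem}
No growth or integrability of $\psi$ is assumed here, and the theorem applies to mappings componentwise. By H\"older's inequality and $|w|^{1-n}\in L^{p/(p-1)}(\Bn)$ for $p>n$, the field $T\psi$ is bounded whenever
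\[
\Big(\int_{|w|<1/2}|\psi(\varphi_x(w))|^p\,d\nu(w)\Big)^{1/p}=O(\delta(x))\quad\text{for some }p>n.
\]
This covers both $\psi=O(\delta)$ and $\delta^{-2}\psi\in L^p(\Bn)$. For $n=2$ the criterion fails already with $\psi=0$, by \cite[Example 1]{AKM}.
\end{rem}

\subsection{Directional derivatives}
Theorem \ref{main} is deduced from sharp estimates in each direction. For $v\in\Sn$, let $y^*=y-2\ip yv v$ be the reflection of $y$ in $v^\perp$, and put
\begin{align*}
A(x,v)&=2(n-1)\int_{\Sn}\frac{\ip\xi v^2}{|\xi-x|\,|\xi^*-x|}\,d\sigma(\xi),\\
B(x,v)&=\int_0^1\int_{\Sn}\frac{|\ip\xi v|}{|\xi-\rho x|^2}\,d\sigma(\xi)\,d\rho.
\end{align*}

\begin{thm}\label{thmP}
Suppose $n\ge3$, $x\in\Bn$ and $v\in\Sn$. The maximum of $|\partial_vP_h[\phi](x)|$ over all real-valued $\phi$ with $\Lip(\phi)\le1$ equals $A(x,v)$. Moreover, $A(x,v)\le a_n(|x|)$, with equality if $x=|x|v$.
\end{thm}

\begin{thm}\label{thmG}
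Suppose $n\ge3$, $x\in\Bn$ and $v\in\Sn$. The supremum of $|\partial_vG_h[\psi](x)|$ over all real-valued $\psi\in C(\Bn)$ with $|\psi|\le\delta$ equals $B(x,v)$, and it does not change if we require $\psi\in C_c^\infty(\Bn)$. Moreover, $B(x,v)\le b_n(|x|)$, with equality if $x=|x|v$.
\end{thm}

Thus the radial direction is extremal, as in the Khavinson problem. We move $x$ to the origin by a M\"obius transformation, as is done in \cite{CHRW,KHM,MM}. We then pair each boundary point with its mirror image, which is a static form of coupling by reflection \cite{Cr,LR}. The main observation is that this pairing loses nothing: the distance from a suitable point gives equality for all pairs at once, as a potential does in Kantorovich duality. Distances from boundary points were used as test functions in \cite{Ai,CCHL}.

Section \ref{sec2} collects the preliminaries. Theorem \ref{thmP} is proved in Section \ref{sec3}, and Theorems \ref{thmG} and \ref{main} in Section \ref{sec4}. Section \ref{sec5} contains the proofs of Theorem \ref{value} and Corollary \ref{cor}, and Section \ref{sec6} the proof of Theorem \ref{crit}. We close with three examples in Section \ref{sec7}.

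\section{Preliminaries}\label{sec2}

From now on $n\ge3$, and $\lambda=\lambda(r)=2r/(1+r^2)$.

\subsection{Spherical integrals}
We use $d\nu(\rho\xi)=n\rho^{n-1}d\rho\,d\sigma(\xi)$ and
\begin{equation}\label{zonal}
\int_{\Sn}f(|\xi_1|)\,d\sigma=(n-1)c_n\int_0^{\pi/2}f(\cos\theta)\sin^{n-2}\theta\,d\theta.
\end{equation}
With $(a)_k=a(a+1)\cdots(a+k-1)$, we also have the standard moments
\begin{equation}\label{mom}
\int_{\Sn}\xi_1^{2i}\xi_2^{2j}\,d\sigma=\frac{(\frac12)_i(\frac12)_j}{(\frac n2)_{i+j}},\qquad
\int_{\Sn}|\xi_1|^{2j+1}\,d\sigma=\frac{c_n\,j!}{(\frac{n+1}2)_j}.
\end{equation}

\subsection{Hypergeometric functions}
Let $F(a,b;c;s)=\sum_{k\ge0}\frac{(a)_k(b)_k}{(c)_kk!}s^k$ with $a,b,c>0$. If $c>a+b$, then $F$ is continuous on $[0,1]$ and
\begin{equation}\label{gauss}
F(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}.
\end{equation}
If $c=a+b$, then $F=O(\log\frac1{1-s})$ as $s\to1^-$; see \cite[Chapter 2]{AAR}. Since $F(\frac12,1;2;s)=2/(1+\sqrt{1-s})$, we have
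\begin{equation}\label{cat}
1+r^2=\sum_{k\ge0}\frac{(\frac12)_k}{(2)_k}\lambda^{2k}\qquad(0\le r<1).
\end{equation}
The following lemma is due to Biernacki and Krzy\.z \cite{BK}.

\begin{lem}\label{BK}
Let $Q(s)=\sum q_ks^k$ and $P(s)=\sum\mu_kq_ks^k$ converge for $|s|<1$, where $q_k>0$. If $(\mu_k)$ is non-constant and non-decreasing (non-increasing), then $(P/Q)'$ is positive (negative) on $(0,1)$.
\end{lem}

\begin{proof}
We have $s(P'Q-PQ')=\sum_{i>j}(i-j)(\mu_i-\mu_j)q_iq_js^{i+j}$.
\end{proof}

\subsection{M\"obius transformations}\label{ss-mob}
Let $[x,w]^2=1-2\ip xw+|x|^2|w|^2$, so that $[x,\rho\xi]=|\xi-\rho x|$ for $\xi\in\Sn$. For $x\in\Bn$, put
\begin{equation}\label{mob}
\varphi_x(w)=x+\delta(x)\frac{|w|^2x-w}{[x,w]^2}.
\end{equation}
This is an involution of $\overline{\Bn}$ with $\varphi_x(0)=x$ and $D\varphi_x(0)=-\delta(x)I$. Wherever the denominators do not vanish, inside or outside the ball,
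\begin{equation}\label{dist}
|\varphi_x(w)-\varphi_x(w')|=\frac{\delta(x)|w-w'|}{[x,w]\,[x,w']},\qquad
\delta(\varphi_x(w))=\frac{\delta(x)\delta(w)}{[x,w]^2}.
\end{equation}
The quantity $|\varphi_z(w)|=|z-w|/[z,w]$, the measure $d\tau=\delta^{-n}d\nu$ and the operator $\Delta_h$ are M\"obius invariant. For these facts, see \cite{Ahl,St}.

\subsection{Poisson and Green integrals}\label{ss-PG}
Let
\[
g(t,\rho)=\frac1n\int_t^\rho\frac{(1-s^2)^{n-2}}{s^{n-1}}\,ds\quad\text{and}\quad g(t)=g(t,1).
\]
For a function $K$ on $(0,1)$, write $K\star f(x)=\int_{\Bn}K(|\varphi_x(y)|)f(y)\,d\tau(y)$. The Poisson and Green integrals are
\[
P_h[\phi](x)=\int_{\Sn}\Big(\frac{\delta(x)}{|\xi-x|^2}\Big)^{n-1}\phi(\xi)\,d\sigma(\xi),\qquad G_h[\psi]=g\star\psi.
\]
We need the following standard results.

\begin{Thm}[{\cite[Chapters 4 and 5]{St}}]\label{thmB}
\leavevmode
\begin{enumerate}
\item $P_h[1]=1$, and $P_h[\phi]\circ\varphi_x=P_h[\phi\circ\varphi_x]$ for $\phi\in C(\Sn)$.
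\item If $\phi\in C(\Sn)$ and $\psi\in C_c^\infty(\Bn)$, then $P_h[\phi]-G_h[\psi]$ is a solution of \eqref{dir}.
\item If $U\in C^2(\Bn)$ and $0<\rho<1$, then
\[
U(0)=\int_{\Sn}U(\rho\xi)\,d\sigma(\xi)-\int_{|w|<\rho}g(|w|,\rho)\Delta_hU(w)\,d\tau(w).
\]
\end{enumerate}
\end{Thm}

\begin{lem}\label{grad}
{\rm(1)} If $\phi\in C(\Sn)$, then
\[
\delta(x)\nabla P_h[\phi](x)=-2(n-1)\int_{\Sn}\phi(\varphi_x(\xi))\,\xi\,d\sigma(\xi).
\]
{\rm(2)} Let $f\in C(\Bn)$. Suppose either that $K=g$ and $f=O(\delta)$, or that $K$ is smooth on $(0,1)$, vanishes on $[\frac12,1)$ and satisfies $K'(t)=O(t^{1-n})$. Then $K\star f\in C^1(\Bn)$ and
\[
\delta(x)\nabla(K\star f)(x)=\int_0^1\frac{n\rho^{n-1}K'(\rho)}{(1-\rho^2)^{n-1}}\int_{\Sn}f(\varphi_x(\rho\xi))\,\xi\,d\sigma(\xi)\,d\rho.
\]
\end{lem}

\begin{proof}
We have $\nabla(U\circ\varphi_x)(0)=-\delta(x)\nabla U(x)$, and the gradient of the Poisson kernel at the origin is $2(n-1)\xi$. Hence (1) follows from Theorem \ref{thmB}(1).

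For (2), let $z$ range over a compact subset of $\Bn$. The function $K(|\varphi_z(w)|)f(w)\delta(w)^{-n}$ and its $z$-gradient are $O(|z-w|^{2-n})$ and $O(|z-w|^{1-n})$, respectively. So we may differentiate under the integral, as for the Newtonian potential of a bounded density. By invariance, $(K\star f)\circ\varphi_x=K\star(f\circ\varphi_x)$, and $f\circ\varphi_x$ satisfies the same assumptions as $f$. Differentiate this identity at $z=0$, where $\nabla_z|\varphi_z(w)|=-\delta(w)w/|w|$, and pass to polar coordinates.
\end{proof}

\section{The sharp estimate for $\Phi=P_h[\phi]$}\label{sec3}

Theorem \ref{thmP} is the combination of the two lemmas in this section.

\begin{lem}\label{refl}
If $\Lip(\phi)\le1$, then $|\partial_v\Phi(x)|\le A(x,v)$. For every $x$ and $v$, equality holds for some such $\phi$.
\end{lem}

\begin{proof}
The map $\xi\mapsto\xi^*$ preserves $\sigma$ and changes the sign of $\ip\xi v$. By Lemma \ref{grad}(1),
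\begin{equation}\label{pair}
\partial_v\Phi(x)=-\frac{n-1}{\delta(x)}\int_{\Sn}\ip\xi v\big(\phi(\varphi_x(\xi))-\phi(\varphi_x(\xi^*))\big)\,d\sigma(\xi).
\end{equation}
Put
\[
E(\xi)=\frac{2\delta(x)\ip\xi v}{|\xi-x|\,|\xi^*-x|}.
\]
By \eqref{dist}, $|\varphi_x(\xi)-\varphi_x(\xi^*)|=|E(\xi)|$. Inserting this in \eqref{pair} gives the inequality.

Equality holds as soon as
\begin{equation}\label{eqcase}
\phi(\varphi_x(\xi))-\phi(\varphi_x(\xi^*))=\pm E(\xi),
\end{equation}
with a sign independent of $\xi$. We construct such a $\phi$ in two cases.

\smallskip\noindent{\it Case 1: $\ip xv=0$.} Take $\phi(\eta)=\ip\eta v$. By \eqref{mob},
\[
\phi(\varphi_x(\xi))=-\frac{\delta(x)\ip\xi v}{|\xi-x|^2}.
\]
Since $|\xi^*-x|=|\xi-x|$, we obtain \eqref{eqcase}.

\smallskip\noindent{\it Case 2: $\ip xv\ne0$.} Let $p=x^*/|x|^2$. Then
\[
[x,p]=\frac{2|\ip xv|}{|x|}\ne0\quad\text{and}\quad|\xi-p|=\frac{|\xi-x^*|}{|x|}=\frac{|\xi^*-x|}{|x|}.
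\]
Take $\phi(\eta)=|\eta-\varphi_x(p)|$, which is $1$-Lipschitz. By \eqref{dist},
\[
\phi(\varphi_x(\xi))=\frac{\delta(x)}{2|\ip xv|}\cdot\frac{|\xi^*-x|}{|\xi-x|}.
\]
Now \eqref{eqcase} follows from $|\xi^*-x|^2-|\xi-x|^2=4\ip\xi v\ip xv$.
\end{proof}

\begin{lem}\label{radial}
We have $A(x,v)\le a_n(|x|)$, with equality if $x=|x|v$.
\end{lem}

\begin{proof}
After a rotation, $v=e_1$ and $x=r(e_1\cos\beta+e_2\sin\beta)$. Put $p=\lambda\cos\beta$ and $q=\lambda\sin\beta$. Then
\[
|\xi-x|^2|\xi^*-x|^2=(1+r^2)^2\big((1-q\xi_2)^2-p^2\xi_1^2\big).
\]
Since $|p\xi_1|+|q\xi_2|\le\lambda<1$, the expansion
\[
\big((1-q\xi_2)^2-p^2\xi_1^2\big)^{-1/2}=\sum_{j,l\ge0}\frac{(\frac12)_j}{j!}\binom{2j+l}{2j}(p\xi_1)^{2j}(q\xi_2)^l
\]
converges absolutely and uniformly on $\Sn$. Multiply by $\xi_1^2$ and integrate. Odd values of $l$ contribute nothing, so write $l=2(k-j)$. By \eqref{mom},
\[
\int_{\Sn}\xi_1^{2j+2}\xi_2^{2(k-j)}\,d\sigma=\frac{(\frac32)_j(\frac12)_{k-j}}{n\,(\frac n2+1)_k}.
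\]
Also $\binom{2k}{2j}(\frac12)_j(\frac12)_{k-j}=\binom kj(\frac12)_k$, because $(2i)!=4^ii!(\frac12)_i$. Therefore
\[
A(x,v)=\frac{2(n-1)}{n(1+r^2)}\sum_{k\ge0}\frac{(\frac12)_k\,\lambda^{2k}}{(\frac n2+1)_k}
\sum_{j=0}^k\binom kj\frac{(\frac32)_j}{j!}\cos^{2j}\beta\,\sin^{2(k-j)}\beta.
\]
The inner sum is a convex combination of the numbers $(\frac32)_j/j!$, $0\le j\le k$, which increase with $j$. Hence it is at most $(\frac32)_k/k!$, with equality when $\beta=0$. With this value the right-hand side becomes \eqref{an}.
\end{proof}

\section{The sharp estimate for $\Psi=G_h[\psi]$}\label{sec4}

For $0\le t<1$, let
\[
h_n(t)=\int_{\Sn}\frac{|\xi_1|}{|\xi-te_1|^2}\,d\sigma(\xi)\quad\text{and}\quad H_t(s)=\frac{1+t^2}{(1+t^2)^2-4t^2s^2}.
\]
If $e\in\Sn$, the even part of $\xi\mapsto|\xi-te|^{-2}$ is $H_t(|\ip\xi e|)$.

\begin{lem}\label{hn}
For $0\le r<1$,
\[
h_n(r)=\frac{c_n}{1+r^2}F\Big(1,1;\frac{n+1}2;\lambda^2\Big)\quad\text{and}\quad b_n(r)=\int_0^1h_n(\rho r)\,d\rho.
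\]
\end{lem}

\begin{proof}
We have $h_n(r)=\int_{\Sn}|\xi_1|H_r(|\xi_1|)\,d\sigma$. Expanding $H_r$ in a geometric series and using \eqref{mom} gives the first formula. By \eqref{zonal} with $s=\sin\theta$,
\begin{align*}
h_n(r)&=(n-1)c_n\int_0^1\frac{(1+r^2)s^{n-2}}{(1-r^2)^2+4r^2s^2}\,ds\\
&=\frac{(n-1)c_n}2\,\frac d{dr}\int_0^1s^{n-3}\arctan\frac{2rs}{1-r^2}\,ds.
\end{align*}
Thus $h_n=(rb_n)'$, which gives the second formula.
\end{proof}

\subsection*{Proof of Theorem \ref{thmG}}
Lemma \ref{grad}(2) and \eqref{dist} give
\[
\partial_v\Psi(x)=-\int_0^1\int_{\Sn}\frac\psi\delta(\varphi_x(\rho\xi))\,\frac{\ip\xi v}{|\xi-\rho x|^2}\,d\sigma(\xi)\,d\rho.
\]
So $|\partial_v\Psi(x)|\le B(x,v)$ if $|\psi|\le\delta$. Choose $\psi_j\in C_c^\infty(\Bn)$ with $|\psi_j|\le\delta$ and
\[
\psi_j(y)\to\delta(y)\operatorname{sgn}\ip{\varphi_x(y)}v\quad\text{a.e.}
\]
By dominated convergence, $|\partial_vG_h[\psi_j](x)|\to B(x,v)$.

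It remains to compare directions. Write $x=re$ with $e\in\Sn$, and put $X=|\ip\xi e|$ and $Y=|\ip\xi v|$. Since $H_t$ is non-decreasing on $[0,1]$,
\[
\int_{\Sn}(X-Y)\big(H_t(X)-H_t(Y)\big)\,d\sigma\ge0.
\]
There is an orthogonal map exchanging $e$ and $v$, so this integral equals $2\int_{\Sn}(X-Y)H_t(X)\,d\sigma$. Hence
\[
\int_{\Sn}\frac{|\ip\xi v|}{|\xi-te|^2}\,d\sigma=\int_{\Sn}YH_t(X)\,d\sigma\le\int_{\Sn}XH_t(X)\,d\sigma=h_n(t),
\]
with equality for $v=e$. Put $t=\rho r$, integrate in $\rho$, and apply Lemma \ref{hn}.\qed

\subsection*{Proof of Theorem \ref{main}}
By Theorem \ref{thmA}, $u=P_h[\phi]-G_h[\psi]$. For each unit vector $e\in\IR^d$, apply Theorems \ref{thmP} and \ref{thmG} to $\ip\phi e$ and $\ip\psi e$. This gives \eqref{point}. Since $\Bn$ is convex, $\Lip(u)=\sup\|Du\|$, and \eqref{global} follows.

For sharpness it is enough to take $d=1$. Fix $x=rv$ with $v\in\Sn$ and $0\le r<1$. By the same two theorems, after changing signs if necessary, there are $\phi$ and $\psi_j\in C_c^\infty(\Bn)$ satisfying \eqref{hyp} such that
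\[
\partial_vP_h[\phi](x)=La_n(r)\quad\text{and}\quad-\partial_vG_h[\psi_j](x)\to Mb_n(r).
\]
By Theorem \ref{thmB}(2), $u_j=P_h[\phi]-G_h[\psi_j]$ is a solution with data $\phi$ and $\psi_j$, and $\partial_vu_j(x)\to La_n(r)+Mb_n(r)$. Thus \eqref{point} is sharp. Since $r$ is arbitrary and $a_n$, $b_n$ are continuous on $[0,1]$, so is \eqref{global}.\qed

\section{The value of the constant}\label{sec5}

The first lemma settles all dimensions other than $4$, $5$ and $6$.

\begin{lem}\label{mono}
On $(0,1)$ we have $a_3'>0$, $b_3'>0$, $a_n'<0$ for $n\ge4$, and $b_n'<0$ for $n\ge7$.
\end{lem}

\begin{proof}
By \eqref{an}, \eqref{cat} and Lemma \ref{hn}, the functions $a_n/a_n(0)$ and $h_n/c_n$ are quotients of the form in Lemma \ref{BK}. The variable is $s=\lambda^2$, which has positive derivative in $r$ on $(0,1)$.

For $a_n$,
\[
\frac{\mu_{k+1}}{\mu_k}=\frac{(k+\frac32)(k+2)}{(k+\frac n2+1)(k+1)}.
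\]
The numerator minus the denominator is $\frac12((3-n)k+4-n)$. This is positive for $n=3$. For $n\ge4$ it is non-positive, and it is negative when $k\ge1$.

For $h_n$,
\[
\frac{\mu_{k+1}}{\mu_k}=\frac{(k+1)(k+2)}{(k+\frac{n+1}2)(k+\frac12)},
\]
and the corresponding difference is $\frac14(2(4-n)k+7-n)$. This is positive for $n=3$. For $n\ge7$ it is non-positive, and it is negative when $k\ge1$.

Now apply Lemma \ref{BK} and $b_n'(r)=\int_0^1\rho h_n'(\rho r)\,d\rho$.
\end{proof}

In the remaining dimensions we use concavity in $z=r^2$. Write
\[
\cA_n(z)=\frac{a_n(\sqrt z)}{a_n(0)}=\sum_{k\ge0}p_{n,k}z^k,\qquad
\cB_n(z)=\frac{b_n(\sqrt z)}{b_n(0)}=\sum_{k\ge0}q_{n,k}z^k.
\]

\begin{lem}\label{coef}
Put $m=2k+1$, $\epsilon_k=\dfrac{(-1)^{k-1}}{m(m^2-4)}$ and $\gamma_j=(\frac12)_j/j!$. The above series converge for $|z|<1$, and
\begin{gather*}
p_{4,2j}=p_{6,2j}=\frac{-\gamma_j^2}{(2j-1)(j+1)},\qquad p_{4,2j+1}=0,\\
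p_{6,2j+1}=\frac{\gamma_j\gamma_{j+1}}{(2j-1)(j+2)},\qquad
p_{5,k}=\frac{15}2\epsilon_k\Big(1+\frac9{m^2-16}\Big),\\
q_{4,k}=3\epsilon_k,\qquad q_{6,k}=5\epsilon_k\Big(1+\frac6{m^2-16}\Big),\\
q_{5,2j}=\frac{-1}{(4j+1)(4j^2-1)},\qquad q_{5,2j+1}=\frac1{(4j+3)(2j+1)(2j+3)}.
\end{gather*}
\end{lem}

\begin{proof}
If $|\xi_1|=\cos\theta$, then $|\xi-re_1|^2|\xi+re_1|^2=1-2z\cos2\theta+z^2$. By $a_n(r)=A(re_1,e_1)$ and \eqref{zonal}, $\cA_n(z)$ is the mean of $(1-2z\cos2\theta+z^2)^{-1/2}$ for the probability measure on $[0,\pi/2]$ proportional to $\cos^2\theta\sin^{n-2}\theta\,d\theta$.

For $n=4$ and $n=6$, put $t=2\theta$. The measures become
\[
\tfrac1\pi(1-\cos2t)\,dt\quad\text{and}\quad\tfrac1\pi\big(1-\tfrac12\cos t-\cos2t+\tfrac12\cos3t\big)\,dt
\]
on $[0,\pi]$. Multiplying the binomial series of $(1-ze^{\pm it})^{-1/2}$ gives
\[
\frac1\pi\int_0^\pi\frac{\cos lt}{|1-ze^{it}|}\,dt=\sum_{j\ge0}\gamma_j\gamma_{j+l}z^{2j+l}.
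\]
Hence, with $\gamma_{-1}=0$, we get $p_{4,2j+1}=0$ and
\[
p_{4,2j}=p_{6,2j}=\gamma_j^2-\gamma_{j-1}\gamma_{j+1},\qquad p_{6,2j+1}=\tfrac12(\gamma_{j-1}\gamma_{j+2}-\gamma_j\gamma_{j+1}).
\]
The stated forms follow from $\gamma_{j+1}/\gamma_j=(2j+1)/(2j+2)$.

For $n=5$, put $s=\cos^2\theta$. The generating function of the Legendre polynomials $P_k$ gives
\[
p_{5,k}=\frac{15}4\int_0^1(s^{1/2}-s^{3/2})P_k(2s-1)\,ds.
\]
By Rodrigues' formula and integration by parts,
\[
\int_0^1s^\alpha P_k(2s-1)\,ds=\frac{\alpha(\alpha-1)\cdots(\alpha-k+1)}{(\alpha+1)(\alpha+2)\cdots(\alpha+k+1)}.
\]
This is $2\epsilon_k$ for $\alpha=\frac12$ and $-18\epsilon_k/(m^2-16)$ for $\alpha=\frac32$, which gives $p_{5,k}$.

Next, $H_r(\cos\theta)\sin\theta=\sum_{k\ge0}z^k\sin(2k+1)\theta$. So \eqref{zonal} and Lemma \ref{hn} yield
\[
q_{n,k}=\frac1m\int_0^{\pi/2}(n-1)\cos\theta\,\sin^{n-3}\theta\,\sin m\theta\,d\theta.
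\]
For $n=4,5,6$, the factor $(n-1)\cos\theta\sin^{n-3}\theta$ equals
\[
\tfrac32\sin2\theta,\qquad\cos\theta-\cos3\theta,\qquad\tfrac54\sin2\theta-\tfrac58\sin4\theta,
\]
respectively. The integrals of $\sin m\theta\sin2\theta$ and $\sin m\theta\sin4\theta$ over $[0,\pi/2]$ are $2(-1)^{k-1}/(m^2-4)$ and $4(-1)^k/(m^2-16)$. The integral of $\sin m\theta\,(\cos\theta-\cos3\theta)$ is $-1/(k^2-1)$ for even $k$ and $1/(k(k+2))$ for odd $k$. This completes the proof.
\end{proof}

\begin{lem}\label{conc}
The functions $\cA_4$, $\cA_5$, $\cB_4$, $\cB_5$ and $\cB_6$ have negative second derivative on $[0,1)$. Moreover, $\cA_6''<0$ on $[0,\frac23)$ and $\cB_6'(\frac12)<0$.
\end{lem}

\begin{proof}
Each of the six series $\sum s_kz^k$ has $s_{2j}<0\le s_{2j+1}$ for $j\ge1$. Its second derivative is
\[
\sum_{j\ge1}2j(2j-1)s_{2j}z^{2j-2}(1-\omega_jz),\quad\text{where}\quad\omega_j=\frac{(2j+1)s_{2j+1}}{(2j-1)|s_{2j}|}.
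\]
So it suffices to show that $\omega_j\le\frac32$ for $\cA_6$, and $\omega_j\le1$ for the other five series.

For $\cA_4$, $\omega_j=0$. For $\cB_4$, with $k=2j\ge2$,
\[
\omega_j=\frac{(k+1)(2k-1)}{(k-1)(2k+5)}\le1.
\]
For $k\ge2$, the coefficients of $\cA_5$ and $\cB_6$ are those of $\cB_4$ multiplied by positive decreasing sequences, so again $\omega_j\le1$. For $\cB_5$ and $\cA_6$ we have, respectively,
\[
\omega_j=\frac{(2j+1)(4j+1)}{(2j+3)(4j+3)}<1\quad\text{and}\quad\omega_j=\frac{(2j+1)^2}{2(2j-1)(j+2)}\le\frac32.
\]

Finally, since $\omega_j\le1$ for $\cB_6$, each pair $2jq_{6,2j}z^{2j-1}+(2j+1)q_{6,2j+1}z^{2j}$ with $j\ge1$ is negative on $(0,1)$. Hence
\[
\cB_6'(\tfrac12)\le q_{6,1}+q_{6,2}+\tfrac34q_{6,3}=\tfrac1{21}-\tfrac5{63}+\tfrac{13}{924}<0.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{value}}
For $n=3$ and $n\ge7$, the result follows from Lemma \ref{mono} and \eqref{ends}. Let $4\le n\le6$, and put
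\[
f(z)=La_n(0)\cA_n(z)+Mc_n\cB_n(z).
\]
By Lemma \ref{conc}, $f'$ is strictly decreasing on $[0,1)$ if $n=4,5$. If $n=6$, Lemmas \ref{mono} and \ref{conc} show that $f'$ is strictly decreasing on $[0,\frac12]$ and negative on $[\frac12,1)$. Thus $f$ has exactly one maximum point in $[0,1]$. It is $0$ if $f'(0)\le0$, it is $1$ if $f'>0$ on $[0,1)$, and otherwise it is the only zero of $f'$ in $(0,1)$. It remains to examine the endpoints.

\begin{claim}
$f'(0)\le0$ if and only if $M\le\kappa_nL$.
\end{claim}

We have $c_4=\frac4{3\pi}$, $c_5=\frac38$ and $c_6=\frac{16}{15\pi}$. By Lemma \ref{coef}, for $n=4,5,6$ the value $f'(0)$ is, respectively,
\[
\frac{4M}{15\pi},\qquad\frac M{24}-\frac{8L}{35},\qquad\frac{16M}{315\pi}-\frac{5L}{12}.
\]
This proves the claim.

\begin{claim}
$f'>0$ on $[0,1)$ if and only if $n=4$ and $(4-\pi)M\ge8L$.
\end{claim}

The case $n=6$ is already excluded. For $n=4,5$, the condition means that $f'(1^-)\ge0$. From \eqref{an} and $(2k+1)(\frac12)_k=(\frac32)_k$,
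\[
(ra_n)'=\frac{n-1}n\,\lambda'(r)\,F\Big(\frac32,\frac32;\frac n2+1;\lambda^2\Big).
\]
This tends to $0$ as $r\to1^-$, because $\lambda'(r)=O(1-r)$ and the last factor is $O(\log\frac1{1-r})$. Also, by Lemma \ref{hn} and \eqref{gauss},
\[
(rb_n)'=h_n(r)\to\frac{(n-1)c_n}{2(n-3)}.
\]
Using \eqref{ends}, we obtain
\[
2f'(1^-)=-La_n(1)+\frac{(n-1)c_n}2\Big(\frac1{n-3}-\frac\pi{2(n-2)}\Big)M.
\]
For $n=5$ this is negative. For $n=4$ it equals $((4-\pi)M-8L)/(2\pi)$. The claim follows.

Since $a_4(1)=4/\pi$ and $b_4(1)=1/2$, the theorem is proved.\qed

\subsection*{Proof of Corollary \ref{cor}}
The first statement is the case $M=0$ of Theorems \ref{main} and \ref{value}. In particular, $a_n<2$. By Lemma \ref{hn}, $h_n\le h_3$, since $c_n$ and $F(1,1;\frac{n+1}2;s)$ do not increase with $n$. Hence $b_n(r)\le b_3(r)\le b_3(1)=\pi/4$.\qed

\section{Characterization of Lipschitz solutions}\label{sec6}

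We use the truncated Green function as a parametrix and sum the resulting Neumann series. For $f\in C(\Bn)$, let
\[
Rf(x)=-\int_0^1\chi'(\rho)\int_{\Sn}f(\varphi_x(\rho\xi))\,d\sigma(\xi)\,d\rho.
\]
This is a positive operator with $R1=1$. Moreover, $Rf=K_1\star f$, where $K_1(\rho)=-\chi'(\rho)(1-\rho^2)^n/(n\rho^{n-1})$. By Lemma \ref{grad}(2), there is $C_1=C_1(n,\chi)$ such that, for every constant $c$,
\begin{equation}\label{smooth}
|\nabla Rf(x)|\le\frac{C_1}{\delta(x)}\sup_{|w|\le1/2}|f(\varphi_x(w))-c|.
\end{equation}
Note also that \eqref{dist} gives
\begin{equation}\label{small}
|\varphi_x(w)-x|\le\delta(x)\quad\text{and}\quad\delta(\varphi_x(w))\le4\delta(x)\qquad(|w|\le\tfrac12).
\end{equation}

\begin{lem}\label{param}
If $u\in C^2(\Bn)$ and $\psi=\Delta_hu$, then $\nabla(u-Ru)=T\psi$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thmB}(3) to $u\circ\varphi_x$ and integrate against the probability measure $-\chi'(\rho)\,d\rho$. We get $u=Ru-K_0\star\psi$, where
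\[
K_0(t)=-\int_t^1\chi'(\rho)g(t,\rho)\,d\rho=\frac1n\int_t^1\chi(s)\frac{(1-s^2)^{n-2}}{s^{n-1}}\,ds.
\]
By Lemma \ref{grad}(2), $\nabla(K_0\star\psi)=-T\psi$.
\end{proof}

The next lemma fails for $n=2$.

\begin{lem}\label{contr}
There is $\vartheta=\vartheta(n)<1$ such that $R\delta\le\vartheta\delta$ in $\Bn$.
\end{lem}

\begin{proof}
Let $J(y)=\int_{\Sn}\delta(y)|\xi-y|^{-2}\,d\sigma(\xi)$ for $y\in\Bn$. Since $P_h[1]=1$ and $n-1>1$, Jensen's inequality gives $J(y)\le1$, with strict inequality for $y\ne0$. By \eqref{dist},
\[
\frac1{\delta(x)}\int_{\Sn}\delta(\varphi_x(\rho\xi))\,d\sigma(\xi)=\frac{1-\rho^2}{1-\rho^2|x|^2}\,J(\rho x).
\]
The right-hand side is continuous on the compact set $|x|\le1$, $\frac14\le\rho\le\frac12$. Both factors are at most $1$. The first is less than $1$ if $|x|<1$, and the second is less than $1$ if $|x|=1$. Take $\vartheta$ to be the maximum of the product.
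\end{proof}

\subsection*{Proof of Theorem \ref{crit}}
Suppose first that $u$ is Lipschitz. Then $\Lip(\phi)\le\Lip(u)$. By \eqref{smooth} with $c=u(x)$ and by \eqref{small}, $|\nabla Ru|\le C_1\Lip(u)$. So Lemma \ref{param} gives $|T\psi|\le(1+C_1)\Lip(u)$.

Conversely, suppose that $\Lip(\phi)$ and $S=\sup|T\psi|$ are finite. Let $V=u-Ru$. Since $u$ is uniformly continuous, \eqref{small} shows that $V(x)\to0$ as $|x|\to1$. Also $|\nabla V|\le S$ by Lemma \ref{param}. Integrating along radii gives $|V|\le S\delta$.

Put $\Phi=P_h[\phi]$ and $W=u-\Phi$. By Theorem \ref{thmB}, $R\Phi=\Phi$, and $W$ is continuous in $\overline{\Bn}$ and vanishes on $\Sn$. Thus $W=RW+V$, and by iteration
\[
W=R^kW+\sum_{j=0}^{k-1}R^jV.
\]
For every $\varepsilon>0$ there is $C_\varepsilon$ with $|W|\le\varepsilon+C_\varepsilon\delta$. By Lemma \ref{contr},
\[
|W|\le\varepsilon+C_\varepsilon\vartheta^k\delta+\frac{S\delta}{1-\vartheta}.
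\]
Letting $k\to\infty$ and then $\varepsilon\to0$, we get $|W|\le S\delta/(1-\vartheta)$. Now \eqref{smooth} with $c=0$ and \eqref{small} give $|\nabla RW|\le4C_1S/(1-\vartheta)$. Since $u=\Phi+RW+V$, Corollary \ref{cor} yields
\[
\Lip(u)\le2\Lip(\phi)+\Big(1+\frac{4C_1}{1-\vartheta}\Big)S.
\]
This completes the proof.\qed

\section{Examples}\label{sec7}

The first two examples show that the best constants in Corollary \ref{cor} are attained.

\begin{examp}
Let $n\ge4$ and $\phi(\xi)=\xi$. Then $\Lip(\phi)=1$, and Lemma \ref{grad}(1) gives $DP_h[\phi](0)=\frac{2(n-1)}nI$. Hence $\Lip(P_h[\phi])=2(n-1)/n$.
\end{examp}

\begin{examp}
Let $n=3$, $\phi(\xi)=|\xi-e_1|$ and $\Phi=P_h[\phi]$. For $x=re_1$ we have $\varphi_x(-e_1)=e_1$. By Theorem \ref{thmB}(1), \eqref{dist} and dominated convergence, as $r\to1^-$,
\[
\frac{\Phi(re_1)-\Phi(e_1)}{1-r}=\int_{\mathbb S^2}\frac{|\xi+e_1|}{|\xi-re_1|}\,d\sigma(\xi)\to\frac12\int_0^\pi\cot\frac\theta2\,\sin\theta\,d\theta=\frac\pi2.
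\]
Hence $\Lip(\phi)=1$ and $\Lip(\Phi)=\pi/2$.
\end{examp}

The last example shows that the condition in Theorem \ref{crit} allows for cancellation.

\begin{examp}
Let $u=\delta^3\sin(\delta^{-2})$. Then $\nabla u$ is bounded and $\phi=0$, while
\[
\psi=\Delta_hu=-16|x|^2\delta^{-1}\sin(\delta^{-2})+O(\delta).
\]
By Theorem \ref{crit}, $T\psi$ is bounded. However, $\psi$ is unbounded, and it does not satisfy the condition $\int_{\Bn}\delta^{n-1}|\psi|\,d\tau<\infty$ under which the representation $u=P_h[\phi]-G_h[\psi]$ is proved in \cite{CHRW}.
\end{examp}

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, {\it M\"obius transformations in several dimensions}, University of Minnesota, Minneapolis, 1981.

\bibitem{Ai} H. Aikawa, H\"older continuity of the Dirichlet solution for a general domain, {\it Bull. London Math. Soc.} {\bf34} (2002), 691--702.

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, {\it Special functions}, Cambridge University Press, 1999.

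\bibitem{AKM} M. Arsenovi\'c, V. Koji\'c and M. Mateljevi\'c, On Lipschitz continuity of harmonic quasiregular maps on the unit ball in $\IR^n$, {\it Ann. Acad. Sci. Fenn. Math.} {\bf33} (2008), 315--318.

\bibitem{BK} M. Biernacki and J. Krzy\.z, On the monotonity of certain functionals in the theory of analytic functions, {\it Ann. Univ. Mariae Curie-Sk\l odowska Sect. A} {\bf9} (1955), 135--147.

\bibitem{CCHL} J. Chen, S. Chen, H. Hamada and Q. Li, Hardy--Littlewood type phenomena and the Girela--Pel\'aez conjecture for the M\"obius invariant Laplacian operator, arXiv:2608.23335.

\bibitem{CHRW} J. Chen, M. Huang, A. Rasila and X. Wang, On Lipschitz continuity of solutions of hyperbolic Poisson's equation, {\it Calc. Var. Partial Differential Equations} {\bf57} (2018), Article 13; arXiv:1607.05374.

\bibitem{CKM} J. Chen, D. Kalaj and P. Melentijevi\'c, Khavinson problem for hyperbolic harmonic mappings in Hardy space, arXiv:2009.09548.

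\bibitem{Cr} M. Cranston, Gradient estimates on manifolds using coupling, {\it J. Funct. Anal.} {\bf99} (1991), 110--124.

\bibitem{KV} D. Kalaj and Dj. Vujadinovi\'c, Gradient of solution of the Poisson equation in the unit ball and related operators, arXiv:1702.00929.

\bibitem{KHM} A. Khalfallah, F. Haggui and M. Mateljevi\'c, Khavinson conjecture for hyperbolic harmonic functions on the unit ball, arXiv:2103.00638.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, {\it Ann. Probab.} {\bf14} (1986), 860--872.

\bibitem{Liu} C. Liu, A proof of the Khavinson conjecture, {\it Math. Ann.} {\bf380} (2021), 719--732.

\bibitem{LX} C. Liu and H. Xu, Lipschitz continuity of the solutions to the Dirichlet problems for the invariant Laplacians, arXiv:2304.07760.

\bibitem{MM} M. Mateljevi\'c and N. Mutavd\v zi\'c, On Lipschitz continuity and smoothness up to the boundary of solutions of hyperbolic Poisson's equation, arXiv:2208.06197.

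\bibitem{St} M. Stoll, {\it Harmonic and subharmonic function theory on the hyperbolic ball}, Cambridge University Press, 2016.

\bibitem{TL} S. Tan and H.-P. Li, Transversal H\"older criteria and Dini--Zygmund endpoint regularity for hyperbolic harmonic mappings, arXiv:2608.13927.

\end{thebibliography}

\end{document}
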